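\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Degenerate resonances, robust chaos, and intermittent
synchronization in a superconducting dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical rf SQUIDs (superconducting quantum interference devices), coupled
inductively and driven by a common sinusoidal flux, are studied analytically.
Chaos in this dimer is known from simulations, where it follows a finite cascade
of torus doublings. We prove that, for every value of the SQUID parameter and all
sufficiently weak damping, there are open sets of coupling strengths, drive
amplitudes and drive frequencies for which the dimer has a pseudohyperbolic
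attractor of Lorenz type. Every orbit in its basin has a positive Lyapunov
exponent, bounded below by a fixed multiple of the loss coefficient. The chaos
therefore has no periodic or quasiperiodic windows, and it survives a small
mismatch between the SQUIDs. Such attractors occur in both the planar and the
axial geometry, and they display intermittent chaotic synchronization. The proof
reduces the dimer to a damped H\'enon--Heiles system with indefinite kinetic
energy, in which a homoclinic butterfly is found by shooting. No numerical
computation is used.
\end{abstract}
\maketitle

{\bf A positive Lyapunov exponent found in a simulation does not guarantee that a
device stays chaotic when its parameters drift. Chaos reached by period doubling
is usually interrupted by windows of regular motion, which may be too narrow to
resolve. The Lorenz attractor is the classical example of chaos without such
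windows. Here we show that two coupled SQUIDs under a plain sinusoidal drive have
an attractor of this kind. On it the two SQUIDs oscillate almost in unison for
long stretches. These are separated by bursts in which one or the other runs
ahead.}

\section{Introduction}

Shena, Lazarides and Hizanidis~\cite{SLH} studied the driven SQUID dimer by
continuation and simulation. They found a resonance curve with asymmetric
branches, Neimark--Sacker bifurcations on these branches, and chaos after four
doublings of a two-dimensional torus. They also reported signs of intermittent
chaotic synchronization. Their results are numerical, and they leave open whether
the dimer can be chaotic on a whole open set of parameters.

Related work concerns amplitude equations. Agaoglou, Rothos and
Susanto~\cite{ARS} applied Melnikov theory to those of a parametrically driven
pair of SQUIDs. Giraldo, Broderick and Krauskopf~\cite{GBK} computed the
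homoclinic bifurcations and chaotic attractors of the driven Kerr dimer, which is
the small-amplitude limit of the present model. Homoclinic chaos by itself need
not be attracting, and it does not exclude stable periodic orbits.

The Lorenz attractor~\cite{ABS} does exclude them. It is pseudohyperbolic, and
Turaev and Shilnikov~\cite{TS} showed that this property survives small periodic
perturbations. Shilnikov~\cite{Sh81} gave a criterion for its birth from a
homoclinic butterfly, which was proved by Robinson~\cite{Rob} under extra
conditions and by Ovsyannikov and Turaev~\cite{OT} in general. It has been used
to find Lorenz attractors near equilibria and periodic orbits with three critical
exponents~\cite{SST,OT,KKST}. Those bifurcations cannot occur in the dimer. Since
both SQUIDs have the same damping, the four exponents come in pairs with a fixed
negative sum~\cite{Dre}, so at most two are critical. Lorenz equations also arise
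in weakly damped reversible systems~\cite{CCT}, and we too start from the
lossless limit, although the normal form is a different one.

In the present work we prove that the full equations of Ref.~\onlinecite{SLH}
have a pseudohyperbolic attractor on open sets of parameters. This holds for
every value of the SQUID parameter, including the one used there. We know of no
earlier proof of a chaotic attractor for these equations. The new steps are a
reduction to a four-dimensional normal form with freely adjustable coefficients,
and a non-perturbative verification of Shilnikov's conditions in that normal
form. The drive amplitudes and losses that we cover are not those simulated in
Ref.~\onlinecite{SLH}, and the attractor is not created by torus doubling.

Section II gives the model and the main theorem. Section III locates the
degenerate resonances and derives the normal form. Section IV constructs the
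attractor and proves the theorem. Section V treats intermittent synchronization,
and Section VI concludes.

\section{Modeling the SQUID Dimer}

In units of the flux quantum, the fluxes through the two loops obey~\cite{SLH}
\begin{equation}\label{dimer}
\frac{d^2\phi_{1,2}}{d\tau^2}+\gamma\frac{d\phi_{1,2}}{d\tau}
+\beta\sin(2\pi\phi_{1,2})+\frac{\phi_{1,2}-\lambda\phi_{2,1}}{1-\lambda^2}
=\frac{\phi_{ac}\cos\Omega\tau}{1+\lambda}.
\end{equation}
Here $\beta$ is the SQUID parameter and $\gamma$ the loss coefficient. The
coupling $\lambda$ is negative in the planar geometry and positive in the axial
one. There is no dc bias.

Put $u=\pi(\phi_1+\phi_2)$, $v=\pi(\phi_1-\phi_2)$ and $s=\Omega\tau-\varphi$,
where the phase $\varphi$ is at our disposal. Then
\begin{equation}\label{uv}
\begin{aligned}
u''+gu'+\alpha_+u+k\sin u\cos v&=F\cos(s+\varphi),\\
v''+gv'+\alpha_-v+k\cos u\sin v&=0,
\end{aligned}
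\end{equation}
with $g=\gamma/\Omega$, $k=2\pi\beta/\Omega^2$ and
$\alpha_\pm=[(1\pm\lambda)\Omega^2]^{-1}$. At fixed $\beta$ and $\gamma$ we use
$(\alpha_+,\alpha_-,F)$ as control parameters, through
\begin{equation}\label{back}
\lambda=\frac{\alpha_--\alpha_+}{\alpha_-+\alpha_+},\qquad
\Omega^2=\frac{\alpha_++\alpha_-}{2\alpha_+\alpha_-},\qquad
\phi_{ac}=\frac{F}{2\pi\alpha_+}.
\end{equation}
Exchanging the SQUIDs is the symmetry $v\to-v$.

Let $\Pi$ be the map of $\mathbb R^4$ over one driving period. By an
\emph{attractor} we mean the maximal invariant set in a compact region that all
high iterates of $\Pi$ send into its own interior. It is \emph{pseudohyperbolic}
if it carries a dominated invariant splitting into planes $E^{cu}\oplus E^{ss}$,
such that vectors in $E^{ss}$ contract exponentially and areas in $E^{cu}$ expand
exponentially, both uniformly. The same terms apply to flows. We write $L_1$ and
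$L_1+L_2$ for the lower exponential growth rates, per unit of $\tau$, of
$\|D\Pi^j\|$ and $\|\wedge^2D\Pi^j\|$.

\begin{theorem}\label{main}
There is an absolute constant $\sigma>0$ with the following property. Let
$\beta>0$. For every sufficiently large integer $n$ and every
$0<\gamma<\gamma_0(\beta,n)$, there is a nonempty open set of parameters
$(\lambda,\phi_{ac},\Omega)$, with
\begin{equation}\label{where}
\lambda\sim(-1)^n\,2\beta\sqrt{2/n},\qquad
\phi_{ac}\sim2\beta\sqrt{2n},\qquad \Omega\to1\qquad(n\to\infty),
\end{equation}
on which the following statements hold.
\begin{enumerate}
\item[(a)] $\Pi$ has a pseudohyperbolic attractor $\mathcal A$.
\item[(b)] Every orbit in the basin of $\mathcal A$ has $L_1+L_2\ge\sigma\gamma$,
and hence $L_1\ge\sigma\gamma/2$.
\item[(c)] For Lebesgue almost every point of the basin, every limit of the
empirical measures of its orbit has entropy at least $\sigma\gamma$ per unit
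time.
\end{enumerate}
These statements persist under $C^1$-small perturbations of $\Pi$, such as a small
dc bias or a small mismatch between the SQUIDs.
\end{theorem}

By (b), the basin contains no linearly stable periodic or quasiperiodic solution.
Also by (b), the Kaplan--Yorke dimension exceeds $3$ in the five-dimensional
extended phase space, as it does for the chaotic states computed in
Ref.~\onlinecite{SLH}.

\section{Degenerate Resonances and the Normal Form}

Our target is the damped H\'enon--Heiles system
\begin{equation}\label{nf}
\begin{aligned}
\ddot x+\kappa\dot x+\nu(\kappa-\nu)\,x(1-x)&=y^2,\\
\ddot y+\kappa\dot y&=(\kappa+1-\ell x)\,y,
\end{aligned}
\end{equation}
where dots refer to the slow time $t=\gamma\tau/\kappa$. The origin $O$ has the
exponents $1$, $-\nu$, $-(\kappa-\nu)$ and $-(\kappa+1)$. The two coupling terms
have opposite signs, which means that the kinetic energy is indefinite.

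\begin{proposition}\label{red}
Fix $\beta>0$, $\ell>0$ and $0<\nu<\kappa/2$, and let $n$ be sufficiently large.
For every sufficiently small $\gamma$ there are parameters satisfying
\eqref{where}, and a time-periodic change of variables, that turn \eqref{dimer}
into a time-periodic perturbation of \eqref{nf}. The perturbation vanishes at $O$
and respects the symmetry $y\to-y$, which is the exchange of the SQUIDs. It tends
to zero in $C^1$ on compact sets as $\gamma\to0$.
\end{proposition}

We use two stationary phase estimates. Let $a$ be $2\pi$-periodic with Lipschitz
norm $\|a\|$, let $R\ge2$, and put $\vartheta=R-\pi/4$. Then
\begin{align}
\int_{s_1}^{s_2}a\,e^{iR\cos s}ds&=O(\|a\|R^{-1/2})
\qquad(|s_2-s_1|\le2\pi),\label{vdc}\\
\int_0^{2\pi}a\,e^{iR\cos s}ds&=\sqrt{\frac{2\pi}R}
\left[a(0)e^{i\vartheta}+a(\pi)e^{-i\vartheta}\right]
+O\Big(\|a\|\frac{\ln R}{R}\Big).\label{sp}
\end{align}
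The first is van der Corput's lemma. For $a=1$ and $a=\cos s$, the second follows
from the asymptotics of the Bessel functions $J_0$ and $J_1$. This reduces it to
the case $a(0)=a(\pi)=0$. In that case we discard $R^{-1/2}$-neighborhoods of $0$
and $\pi$ and integrate by parts once.

\begin{proof}[Proof of Proposition \ref{red}]
\emph{Step 1: in-phase solutions.} Call $f$ antiperiodic if $f(s+\pi)=-f(s)$, and
let $Q$ remove the first harmonic of such a function. For $|\alpha-1|\le1/2$ and
$0\le g\le1$, the operator $\mathcal L_\alpha=\partial_s^2+g\partial_s+\alpha$ is
invertible on the harmonics $3,5,\dots$. The second derivative of its Green's
function is a finite measure, so
\begin{equation}\label{green}
\|\mathcal L_\alpha^{-1}Qf\|_{C^1}\le C\sup_s\Big|\int_s^{s+\pi}f\Big|.
\end{equation}
Consider the map $h\mapsto-k\mathcal L_{\alpha_+}^{-1}Q\sin(R\cos s+h)$ on the unit
$C^1$ ball of antiperiodic functions. We treat $e^{ih}$ as the amplitude in
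\eqref{vdc}. By \eqref{green}, the size and the Lipschitz constant of the map are
then $O(R^{-1/2})$. For large $R$ it has a unique fixed point $h$, which depends
continuously on $(R,\alpha_\pm,g)$. This $h$ is $O(R^{-1/2})$ in $C^1$, uniformly
bounded in $C^2$, and even when $g=0$. The pair
\[
u_0=R\cos s+h,\qquad v=0
\]
solves \eqref{uv} once $F$ and $\varphi$ are defined by the first harmonic of the
left side. This gives $F=|\alpha_+-1|R+O(R^{-1/2}+gR)$.

From now on put $R=n\pi+\pi/4+\theta$ and $\rho_n=(-1)^n4\beta\sqrt{2/n}$, and work
in the box
\begin{equation}\label{box}
|\alpha_+-1+\rho_n|\le\tfrac14|\rho_n|,\qquad
|\alpha_--1|\le\tfrac14|\rho_n|,\qquad|\theta|\le\tfrac14 .
\end{equation}
In Steps 2 and 3 we take $g=0$, and $o(1)$ refers to $n\to\infty$, uniformly in the
box. Note that $k=2\pi\beta+o(1)$.

\emph{Step 2: the two linear modes.} Both variational equations have the form
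\[
w''+(E+k\cos u_0)w=0,
\]
with $E=\alpha_+$ for $u$ and $E=\alpha_-$ for $v$. We look for an even solution
$w_+=\cos s+\tilde w_+$ and an odd solution $w_-=\sin s+\tilde w_-$, where
$\tilde w_\pm$ are antiperiodic and have no first harmonic. For each $E$ near $1$,
the contraction argument of Step 1 gives $\tilde w_\pm=O(R^{-1/2})$ in $C^1$,
uniformly bounded in $C^2$. The first harmonic then requires
$E=1-(k/\pi)\int_0^{2\pi}\cos u_0\,w_+\cos s\,ds$ for $w_+$, and the same with
$w_-\sin s$ for $w_-$. By continuity and \eqref{sp}, these equations have solutions
\begin{equation}\label{edges}
E_+=1-\rho_n[\cos\theta+o(1)],\qquad E_-=1+o(\rho_n).
\end{equation}

Let $\Delta(E)$ be the trace of the monodromy matrix over $2\pi$. The primitive of
$\cos u_0$ is $O(R^{-1/2})$ on a period, so $\Delta(E)\to2\cos(2\pi\sqrt E)$
uniformly on the complex disc $|E-1|\le1/2$. Hence $E_\pm$ are the only zeros of
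$\Delta-2$ there. They are simple and continuous on the box, and for $E=1+o(1)$,
\begin{equation}\label{disc}
\Delta(E)-2=-[\pi^2+o(1)](E-E_+)(E-E_-).
\end{equation}
Since the zeros are simple, the monodromy at $E_\pm$ is a Jordan block. So there
are second solutions with $\hat w_\pm(s+2\pi)=\hat w_\pm(s)+2\pi w_\pm(s)$. Let
$W_\pm=w_\pm\hat w_\pm'-w_\pm'\hat w_\pm$. Variation of constants gives
$\Delta'(E_\pm)=-2\pi W_\pm^{-1}\int_0^{2\pi}w_\pm^2ds$. With \eqref{disc} this yields
\begin{equation}\label{mass}
W_+/W_-=-1+o(1).
\end{equation}

\emph{Step 3: the quadratic coefficients.} Define
\[
I_+=\int_0^{2\pi}\sin u_0\;w_+^3\,ds,\qquad
I_-=\int_0^{2\pi}\sin u_0\;w_+w_-^2\,ds .
\]
Equation \eqref{sp} applies directly to $I_+$. For $I_-$ put $a=e^{ih}w_+w_-^2$ and
integrate by parts:
\[
\int_0^{2\pi}a\,e^{iR\cos s}ds
=\frac1{iR}\int_0^{2\pi}\Big(\frac a{\sin s}\Big)'e^{iR\cos s}ds .
\]
The function $w_-$ vanishes at $0$ and $\pi$ and is bounded in $C^2$. So
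$\chi=w_-/\sin s$, $\chi'$ and $\chi''\sin s$ are uniformly bounded. It follows
that $(a/\sin s)'$ is uniformly Lipschitz, and it equals $1+o(1)$ at $0$ and
$\pi$. Therefore
\[
I_+=2\sqrt{\frac{2\pi}R}\,[\sin\vartheta+o(1)],\qquad
I_-=-\frac2R\sqrt{\frac{2\pi}R}\,[\cos\vartheta+o(1)],
\]
where $\vartheta=n\pi+\theta$. In particular $I_-\ne0$ on the box, and
\[
\Theta=I_++\frac{2\nu(\kappa-\nu)}{\ell}\,\frac{W_+}{W_-}\,I_-
\]
has opposite signs on the faces $\theta=\pm1/4$.

\emph{Step 4: choice of parameters.} Fix a large $n$, restore the damping, and put
$\varepsilon=g/\kappa$. Let $M_\pm$ be the monodromy matrices of the two
variational equations along the damped solution $u_0$. Both have determinant
$e^{-2\pi\varepsilon\kappa}$. Keeping $\Theta$ as defined at $g=0$, we solve
\begin{equation}\label{three}
\tr M_+=e^{-2\pi\varepsilon\nu}+e^{-2\pi\varepsilon(\kappa-\nu)},\qquad
\tr M_-=e^{2\pi\varepsilon}+e^{-2\pi\varepsilon(\kappa+1)},\qquad\Theta=0 .
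\end{equation}
At $\gamma=0$ these equations read $\Delta(\alpha_\pm)-2=0$ and $\Theta=0$. By
\eqref{edges}, \eqref{disc} and Step 3, each left side has strictly opposite signs
on the corresponding pair of faces of \eqref{box}. The signs persist for small
$\gamma$, so the Poincar\'e--Miranda theorem gives a solution of \eqref{three}.

Any limit of these solutions as $\gamma\to0$ has $\alpha_\pm=E_\pm$ and $\Theta=0$.
The latter forces $\theta\to0$ as $n\to\infty$, so \eqref{back} and \eqref{edges}
give \eqref{where}. By compactness, it is enough to finish the proof along
sequences $\gamma\to0$ for which the solutions converge.

\emph{Step 5: rescaling.} Write $M_\pm=\exp(2\pi N_\pm)$ with $N_\pm$ close to
nilpotent. By \eqref{three},
\[
\tr N_\pm=-\varepsilon\kappa,\qquad\det N_+=\varepsilon^2\nu(\kappa-\nu),\qquad
\det N_-=-\varepsilon^2(\kappa+1).
\]
In each mode let $f_2$ be the initial vector of $\hat w_\pm$, and let
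$f_1=(N_\pm+\varepsilon\kappa)f_2$. Then $f_1$ tends to the initial vector of
$w_\pm$. Let $z=(a_+,b_+,a_-,b_-)$ be the Floquet coordinates in these bases. As
$\gamma\to0$, the coefficient of $a_+$ in $u-u_0$ tends to $w_+$, and that of $a_-$
in $v$ tends to $w_-$. The equations become
\[
a_\pm'=b_\pm+O(|z|^2),\qquad
b_\pm'=-(\det N_\pm)a_\pm-\varepsilon\kappa b_\pm
+\Big[\frac{w_\pm}{W_\pm}+o(1)\Big]\mathcal N_\pm ,
\]
where, up to cubic terms,
\[
\mathcal N_+=\tfrac k2\sin u_0\,[(u-u_0)^2+v^2],\qquad
\mathcal N_-=k\sin u_0\,(u-u_0)\,v .
\]
Substitute $(a_+,b_+)=c_+(\varepsilon^2x,\varepsilon^3\dot x)$ and
$(a_-,b_-)=c_-(\varepsilon^2y,\varepsilon^3\dot y)$. For $Z=(x,\dot x,y,\dot y)$ we get
$Z'=\varepsilon[G(Z,s)+o(1)]$, with $G$ periodic in $s$ and the error small in $C^1$
on compact sets. The mean $\bar G$ of $G$ is the system
\begin{align*}
\ddot x+\kappa\dot x+\nu(\kappa-\nu)x
&=\frac k{4\pi W_+}\Big(c_+I_+x^2+\frac{c_-^2}{c_+}I_-y^2\Big),\\
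\ddot y+\kappa\dot y-(\kappa+1)y&=\frac{kc_+I_-}{2\pi W_-}\,xy .
\end{align*}
Choose $c_+=-2\pi\ell W_-/(kI_-)$, so that the coefficient of $xy$ is $-\ell$. The
coefficient of $x^2$ is then $\nu(\kappa-\nu)$, because $\Theta=0$. The coefficient
of $y^2$ is $-k^2I_-^2c_-^2/(8\pi^2\ell W_+W_-)$. It is positive by \eqref{mass}, and
we choose $c_-$ to make it $1$. Thus $\bar G$ is \eqref{nf}. The averaging
substitution $Z\mapsto Z+\varepsilon\int_0^s(G-\bar G)\,ds$ completes the proof.
\end{proof}

\emph{Weak drives.} The large amplitude served only to make the corrections
small, and a small $\beta$ does the same at fixed $R$. In that limit $h$ and
$\tilde w_\pm$ are $O(k)$, Eqs.~\eqref{disc} and \eqref{mass} still hold, and
\[
E_\pm=1-k[J_0(R)\mp J_2(R)]+O(k^2),\qquad
\frac{I_+}{I_-}=3-\frac{RJ_3(R)}{J_2(R)}+O(k).
\]
As $R$ runs from $0$ to the first zero of $J_2$, the leading term of $I_+/I_-$
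runs from $3$ to $-\infty$. It therefore crosses the required value
$2\nu(\kappa-\nu)/\ell$, which is less than $2$ for the coefficients found below.
Replace \eqref{box} by $|\alpha_\pm-1+2\pi\beta(J_0\mp J_2)|\le\pi\beta J_2$, with $R$ in
a closed interval across which this crossing occurs. Steps 4 and 5 then apply
unchanged. So, for all small $\beta$ and sufficiently weak damping, statements
(a)--(c) of Theorem~\ref{main} also hold on an open set where $\lambda$ and
$\phi_{ac}$ are $O(\beta)$. The Kerr limit $R\to0$ fixes the ratio at $3$ and does not
reach the required value.

\section{Homoclinic Transition to Robust Chaos}

We first study \eqref{nf} at $\nu=1$ and $\kappa\ge2$. Besides $O$, there is the
equilibrium $O'$ at $(x,y)=(1,0)$. If $x_C=(\kappa+1)/\ell<1$, there is also an
asymmetric pair $C_\pm$ at $x=x_C$. The $y$-exponents of $O'$ are
$-\kappa/2\pm\sqrt{\ell_*-\ell}$, where
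\[
\ell_*(\kappa)=(1+\kappa/2)^2 .
\]
We look for a connection from $O$ to $O'$ on the curve $\ell=\ell_*$, where these
exponents turn complex, and then perturb it into a homoclinic loop. Shooting was
used for the Lorenz equations by Hastings and Troy~\cite{HT}, and the creation of
loops at a node--focus transition goes back to Belyakov~\cite{Bel}.

Let $\Gamma$ be the unstable separatrix of $O$ that starts with $y>0$. Put
$V=\dot x$, $r=\dot y/y$ and $\mathcal D=(\partial_t+1)(\partial_t+\kappa-1)$. Then
\begin{gather}
\mathcal Dx=(\kappa-1)x^2+y^2,\qquad
\mathcal DV=2(\kappa-1)xV+2y^2r,\label{pos}\\
\dot r=\kappa+1-\ell x-\kappa r-r^2,\qquad
\frac d{dt}\big(e^{\kappa t}y^2\dot r\big)=-\ell e^{\kappa t}y^2V.\label{ric}
\end{gather}
The causal Green's function of $\mathcal D$ is positive. Hence $x>0$ and
$P=\dot x+x>0$ all along $\Gamma$. Near $t=-\infty$ we have $V>0$ and $r\to1$.

\begin{lemma}\label{het}
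There is $\kappa_*\in(2,30)$ such that $\Gamma$ tends to $O'$ at
$p_*=(\kappa_*,\ell_*(\kappa_*))$. Along the curve $\ell=\ell_*$, the splitting of this
connection changes sign at $\kappa_*$.
\end{lemma}

\begin{proof}
Set $\ell=\ell_*$, so that $x_C\le3/4$. The function $Y=e^{\kappa t/2}y$ obeys
$\ddot Y=\ell_*(1-x)Y$. Therefore
\begin{equation}\label{conv}
y>0\quad\text{and}\quad r>-\kappa/2\qquad\text{as long as }x\le1 .
\end{equation}
Let $(-\infty,t_0)$ be the maximal interval on which $x<1$ and $V>0$. On it $r$
decreases from $1$, by \eqref{ric}. Hence $y^2(t')\ge y^2(t)e^{2(t'-t)}$ for $t'<t$,
and \eqref{pos} gives
\begin{equation}\label{ybd}
y^2\le3(\kappa+1)x\qquad(t<t_0).
\end{equation}
There are three cases.

(E) \emph{Escape: $t_0<\infty$ and $x(t_0)=1$.} If $V(t_0)=0$, then
$\dot V(t_0)=y^2>0$, which is impossible. So $V(t_0)>0$, and $x$ keeps increasing
afterwards.

(R) \emph{Return: $t_0<\infty$, $x(t_0)<1$ and $V(t_0)=0$.} Here $r(t_0)<0$, since
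otherwise \eqref{pos} would give $V(t_0)>0$. Also $\dot V(t_0)<0$, since otherwise
$\dot V=0$ and $\ddot V=2y^2r<0$ at $t_0$, contradicting $V>0$ before $t_0$. While
$x>x_C$, Eq.~\eqref{ric} keeps $r$ negative, and then \eqref{pos} keeps $V$ negative.
So after $t_0$, $x$ decreases for as long as it exceeds $x_C$.

(H) \emph{Connection: $t_0=\infty$.} The orbit is bounded by \eqref{ybd}, and $x$ and
$y$ are eventually monotone. So it tends to $O'$ or to $C_+$. At $C_+$ the
exponents $\mu$ satisfy
\[
q^2+(\kappa-1)(1-2x_C)q+2(\kappa^2-1)(1-x_C)=0,\qquad q=\mu^2+\kappa\mu .
\]
The discriminant is at most $(\kappa-1)^2-2(\kappa^2-1)<0$. The exponents thus form
two non-real pairs with different real parts, and the $x$-component of every
nonzero linearized solution changes sign. If $\Gamma$ tended to $C_+$, the
normalized shifts $\dot Z(t+t_j)/|\dot Z(t_j)|$ would have a nonzero limit that
solves the linearized system and has nonnegative $x$-component. This is
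impossible, so the limit is $O'$.

Cases (E) and (R) are open in $\kappa$. We now show that both occur.

\emph{At $\kappa=30$ we have (R).} Suppose not, so that $x$ increases to $1$. Let
$x(t_1)=2x_C=62/256$. For $t\le t_1$, Eq.~\eqref{ybd} gives $y^2<24$. Since
$\dot V+30V\le y^2$, we get $V(t_1)<0.8$. For $t_1<t<t_0$ we have
$\dot r\le-30(1+r)$, so $r\le-1+2e^{-30(t-t_1)}$. Thus
$\int_{t_1}^{t_0}y^2dt\le12e^{2/15}<14$. Integrating $\dot V+30\dot x\le y^2$ gives
$30x<0.8+7.5+14<23$, a contradiction.

\emph{At $\kappa=2$ we have (E).} From $\dot r<0$ and \eqref{conv} we get
\[
r>2\sqrt{1-x}-1\ge1-\tfrac43x\qquad(t<t_0,\ x\le3/4).
\]
In all three cases, then, $x$ reaches $3/4$ at some $t_1<t_0$, and $y$ increases up
to $t_1$. Shift time so that $y^2\sim9\varrho$ as $t\to-\infty$, where $\varrho=e^{2t}$.
Then $y^2\le9\varrho$. As long as $x\le\frac98\varrho$, Eq.~\eqref{pos} gives
$x\le\varrho+\frac{81}{1600}\varrho^2$. By continuity, $x<\frac98\varrho\le\frac34$ up to
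$\varrho=2/3$. On this range $r\ge1-\frac32\varrho$, so $y^2\ge9\varrho e^{-3\varrho/2}$. Hence
$y^2(t_1)\ge6/e>2$.

Now put $H=\frac25V+\frac16y^2-(1-x)$. Then $H(t_1)>0$. For $t_1<t<t_0$, using $r>-1$
and $V>0$,
\[
\dot H\ge\tfrac15V+\tfrac1{15}y^2-\tfrac25(1-x)\ge\tfrac25H .
\]
So $H$ increases. This excludes (H), where $H\to0$. It also excludes (R), where
$y^2\le x(1-x)$ and hence $H<0$ at $t_0$.

Let $\kappa_*$ be the supremum of the $\kappa\in[2,30]$ of type (E). It lies in $(2,30)$
and is of type (H).

The saddle $O'$ has one positive exponent $\mu'$, given by
$\mu'(\mu'+\kappa)=\kappa-1$. Both of its unstable separatrices lie in the plane
$y=\dot y=0$. One enters $x>1$. The other is the monotone Fisher--KPP front, which
tends to $O$. For $p=(\kappa,\ell)$ near $p_*$, let $\xi(p)$ measure the offset of
$\Gamma$ from $W^s_{\rm loc}(O')$. It is an analytic function, and we choose its sign so
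that $\xi>0$ when $\Gamma$ leaves $O'$ along the front. On $\ell=\ell_*$ near $\kappa_*$, the
behavior of $x$ described above shows that (E), (H) and (R) imply $\xi<0$, $\xi=0$
and $\xi>0$, respectively. So $\xi$ is not identically zero, and its zero at $\kappa_*$
is isolated. By the definition of $\kappa_*$, we have $\xi<0$ to the left and $\xi>0$ to
the right.
\end{proof}

\begin{lemma}\label{hom}
Arbitrarily close to $p_*$ there is a point $p_0$ at which $\Gamma$ is homoclinic to
$O$, has $y>0$ throughout, and returns along the eigendirection of the exponent
$-1$. The splitting of this loop takes both signs arbitrarily close to $p_0$.
\end{lemma}

\begin{proof}
Choose $p_1$ near $p_*$ with $\ell=\ell_*$ and $\xi>0$. Choose $p_2$ near $p_*$ with
$\ell>\ell_*$ and $\xi<0$. Join them by a straight segment in the coordinates
$(\kappa,\ell-\ell_*)$, and let $p_3$ be the first zero of $\xi$ on it. For
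$p\in[p_1,p_3)$, the separatrix passes $O'$, follows the front, and meets a fixed
transversal $\Sigma$ close to $O$.

By symmetry, $W^s_{\rm loc}(O)$ has the form $\dot y=-(\kappa+1+\psi)y$, where
$\psi(x,\dot x,y)$ is analytic and vanishes at $O$. Follow the polar angle of
$(y,\dot y)$ continuously along $\Gamma$ from its initial value $\pi/4$. It can cross
$-\pi/2$ only downwards. Let $\hat m(p)$ be the sum of this angle and
$\arctan(\kappa+1+\psi)$, evaluated at $\Sigma$. The function $\hat m$ is analytic on
$[p_1,p_3)$.

At $p_1$ we have $x<1$ up to $\Sigma$, so \eqref{conv} gives $\hat m>0$. At $p_3$ the
separatrix tends to $O'$ and $\ell>\ell_*$, so $y$ changes sign. For $p$ near $p_3$ the
angle at $\Sigma$ is therefore below $-\pi/2$, and $\hat m<0$. Hence $\hat m$ changes
sign at an isolated zero $p_0$. There $\Gamma$ lies in $W^s(O)$ and $y$ never vanishes.
Finally, $(e^tx)^{\textstyle\cdot}=e^tP>0$, so $x$ decays no faster than $e^{-t}$. The other
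stable exponents are below $-1$, which fixes the direction of return.
\end{proof}

The loop $\Gamma$ and its mirror image form a homoclinic butterfly. Let
$e_u=(0,0,1,1)$ and $e_s=(1,-1,0,0)$ be the eigenvectors at $O$ for the exponents
$1$ and $-1$. The linearization at $O$ acts on $\wedge^2\mathbb R^4$ with the simple
eigenvalue $0$ on $e=e_u\wedge e_s$. Its other eigenvalues are negative, because
$\kappa>2$. Let $\mathcal P$ be the spectral projection onto $e$, and let
$\mathcal M(t_2,t_1)$ be the evolution of bivectors along $\Gamma$. The coefficients
converge exponentially at both ends, so
\begin{equation}\label{sepval}
\mathcal M(t_2,t_1)\to A\,\mathcal P\qquad(t_1\to-\infty,\ t_2\to+\infty).
\end{equation}
The number $A$ is the separatrix value~\cite{OT}. To find its sign we observe
that, in suitable variables, the region $x,y>0$ carries a monotone cyclic
feedback system. For such systems the second compound equation preserves
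positivity~\cite{MPS,WM}.

\begin{lemma}\label{sep}
If $p_0$ is close enough to $p_*$, then $0<A<1$.
\end{lemma}

\begin{proof}
In the coordinates $(\ln y,P,x,-r)$ the variational equations are
\begin{align*}
\dot z_1&=-z_4,&\dot z_2&=2y^2z_1-(\kappa-1)z_2+2(\kappa-1)xz_3,\\
\dot z_3&=z_2-z_3,&\dot z_4&=\ell z_3-(\kappa+2r)z_4 .
\end{align*}
The components $D_{ij}$ of a bivector therefore obey
\begin{align*}
\dot D_{12}&=-(\kappa-1)D_{12}+2(\kappa-1)xD_{13}+D_{24},\\
\dot D_{13}&=-D_{13}+D_{12}+D_{34},\\
\dot D_{14}&=-(\kappa+2r)D_{14}+\ell D_{13},\\
\dot D_{23}&=-\kappa D_{23}+2y^2D_{13},\\
\dot D_{24}&=-(2\kappa-1+2r)D_{24}+2y^2D_{14}+\ell D_{23}+2(\kappa-1)xD_{34},\\
\dot D_{34}&=-(\kappa+1+2r)D_{34}+D_{24}.
\end{align*}
All off-diagonal coefficients are nonnegative. At a very negative time $t_1$, the
bivector $e$ has $D_{13}=1/y>0$, $D_{34}=(1-r)/y>0$ and no other components. Hence
\[
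\Lambda(t)=\lim_{t_1\to-\infty}\mathcal M(t,t_1)e
\]
has nonnegative components. Since $\Lambda\to e$ at $-\infty$, its component $D_{13}$ is
positive. The equations then make $D_{23}$, $D_{24}$ and $D_{34}$ positive in turn.
By the last equation,
\[
\big(e^{(\kappa+1)t}y\big)\,\big(yD_{34}\big)
\]
is positive and increasing. As $t\to+\infty$ we have $r=-(\kappa+1+\psi)$ with $\psi$
integrable, so the first factor has a finite limit. In the original variables the
second factor is $(d\dot y-r\,dy)\wedge dx$ evaluated on $\Lambda$. It tends to
$(\kappa+2)A$. Thus $A>0$.

As $p_0\to p_*$, the time $T$ that $\Gamma$ spends in a small fixed neighborhood of
$O'$ tends to infinity. The two tails near $O$ and the two transits between $O$ and
$O'$ contribute uniformly bounded factors to \eqref{sepval}. At $p_*$, the sum of
any two exponents of $O'$ is at most $\mu'-\kappa_*/2$. This is negative, because
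$\mu'<1<\kappa_*/2$. Hence $A\le Ce^{-cT}\to0$.
\end{proof}

Lemmas~\ref{hom} and \ref{sep} give the conditions of Shilnikov's criterion. The
next proof follows its standard scheme~\cite{Sh81,OT}. We include it because we
need the conclusion in terms of the flow $\Phi^t$ of \eqref{nf}, and because we do
not assume that the loop splits transversally.

\begin{proposition}\label{lor}
For some $(\kappa,\ell,\nu)$ arbitrarily close to $(p_0,1)$, with $\nu<1$, system
\eqref{nf} has a pseudohyperbolic attractor that contains $O$.
\end{proposition}

\begin{proof}
\emph{Domination.} Consider the butterfly at $(p_0,1)$. Along it, let $E^{cu}$ be
the plane represented by $\Lambda(t)$. Let $E^{ss}$ be the plane of variations that
decay faster than $e^{-ct}$ at $+\infty$, where $1<c<\kappa-1$. Since $A\ne0$, the plane
$E^{cu}$ tends to ${\rm span}(e_u,e_s)$ at both ends. It is thus transverse to
$E^{ss}$ near $+\infty$, and so everywhere. By transversality, $E^{ss}$ tends to the
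strong stable plane of $O$ at $-\infty$ as well. The splitting is therefore
continuous on the butterfly together with $O$. It is dominated and $E^{ss}$
contracts, because this holds at $O$ and orbits spend a bounded time away from
$O$. These properties extend to every invariant set near the butterfly, for all
nearby parameters (Ref.~\onlinecite{BDV}, Appendix B).

\emph{The return map.} Near $O$ take symmetric coordinates
$(\eta,\zeta)\in\mathbb R\times\mathbb R^3$ that straighten the stable and unstable manifolds,
with $\eta$ along $e_u$ and $\zeta_1$ along $e_s$. Then
\[
\dot\eta=[1+O(|Z|)]\eta,\qquad
\dot\zeta=[-{\rm diag}(\nu,\kappa-\nu,\kappa+1)+O(|Z|)]\zeta .
\]
Fix a small $d>0$, and let $m$ be the value of $\eta$ at which $\Gamma$ returns to
$\zeta_1=d$. For $\nu<1$ define $\delta$ by
\[
A\delta^{\nu-1}=3/2 .
\]
Since $0<A<1$, we have $\delta\to0$ as $\nu\uparrow1$. By Lemma~\ref{hom} and the
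intermediate value theorem, we can choose $p=p(\nu)\to p_0$ with $m=-0.8\,\delta$.
Below, $o(1)$ denotes quantities that become small when first $d$ and then
$1-\nu$ is taken small.

Let $S=\{\zeta_1=d,\ |\eta|\le\delta,\ |\zeta_2|+|\zeta_3|\le d\}$. An orbit that starts in $S$
with $\eta\ne0$ reaches $|\eta|=d$ after a time $T=\ln(d/|\eta|)+O(d)$. Along the way
$\int|Z|dt=O(d)$. By variation of constants, the exit point and the evolution of
bivectors are
\[
\zeta(T)=|\eta|^\nu[(1,0,0)+o(1)],\qquad
\mathcal M_{\rm loc}=|\eta|^{\nu-1}[\mathcal P+o(1)].
\]
For the global passage back to $\zeta_1=d$, Eq.~\eqref{sepval} gives
$\mathcal M_{\rm glob}=A\mathcal P+o(1)$. Apply this to the wedge product of the vector field
with a vector tangent to the exit section. The vector field is $\pm d[e_u+o(1)]$ at
the exit and $-d[e_s+o(1)]$ at the return. So the returning value $\bar\eta$ has
gradient $\pm(A,0,0)+o(1)$ with respect to $\zeta(T)$. One full turn thus gives
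\begin{equation}\label{ret}
\bar\eta=\sgn(\eta)\big\{m+[A+o(1)]\,|\eta|^\nu\big\},\qquad
\mathcal M_{\rm turn}=A|\eta|^{\nu-1}[\mathcal P+o(1)].
\end{equation}

\emph{Trapping.} On $S$ we have $A|\eta|^\nu\le1.5\,\delta$, so $|\bar\eta|\le0.8\,\delta$. The
returning values of $\zeta_2$ and $\zeta_3$ are $o(d)$, because $\Gamma$ is tangent to $e_s$.
Thus $S\setminus\{\eta=0\}$ and both separatrices return to a compact subset of the
interior of $S$.

Take an open ball $B$ around $O$ so small that each orbit from $\bar B$ either
tends to $O$ or meets the interior of $S$. Let $U_0$ be the open set swept out for
$t>0$ by $B$ and the interior of $S$, and let $U$ be its closure. Every orbit in
$U_0$ meets $\bar B\cup S$ within a bounded time, so the same holds in $U$. Every
orbit in $U$ therefore enters $U_0$. By compactness, $\Phi^t(U)\subset U_0$ for all
large $t$.

\emph{Expansion.} By \eqref{ret}, each turn preserves the cone
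$|(1-\mathcal P)\Lambda|\le|\mathcal P\Lambda|$ and multiplies $|\mathcal P\Lambda|$ by at least
$\frac43(\delta/|\eta|)^{1-\nu}$. With all parameters now fixed, a turn lasts
$\ln(\delta/|\eta|)+O(1)$. So this factor is at least $e^{\sigma_1\times\text{duration}}$ for
some $\sigma_1\in(0,1-\nu)$. On an incomplete passage near $O$ of duration $t$, the
same local estimate gives a factor of at least $ce^{(1-\nu)t}$. An incomplete global
passage costs only a constant. Hence
\[
\|\wedge^2D\Phi^t\|\ge ce^{\sigma_1t}\qquad\text{on }U,\ t\ge0 .
\]
On the attractor in $U$, domination makes this norm comparable to the expansion of
area in $E^{cu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $(\kappa,\ell,\nu)$ from Proposition~\ref{lor}. These numbers do not depend on
$\beta$, $n$ or $\gamma$. Choose a neighborhood of the attractor and a time $t_1$ such
that, for $t_1\le t\le3t_1$, the map $\Phi^t$ does the following there. It sends the
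neighborhood into its interior, strictly preserves cone fields around $E^{cu}$ and
(backwards) around $E^{ss}$, contracts the latter cones, and expands the area of
planes in the former by more than $e^{\sigma_1t/2}$. These are $C^1$-open conditions.

By Proposition~\ref{red}, for small $\gamma$ they hold for every iterate of $\Pi$ whose
slow duration lies in $[t_1,3t_1]$. Every higher iterate is a composition of such
iterates. This proves (a). Each orbit of the basin enters the neighborhood, so
(b) follows with $\sigma=\sigma_1/(2\kappa)$. The same open conditions give the open set of
parameters and the persistence under perturbation.

For (c) we use Theorem F of Crovisier, Yang and Zhang~\cite{CYZ}. It concerns a
$C^1$ diffeomorphism $f$ and a compact invariant set with a dominated splitting
$E\oplus F$. For Lebesgue almost every point whose $\omega$-limit set lies in that set,
it states that every limit $\mu$ of the empirical measures satisfies
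$h_\mu(f)\ge\int\ln|\det Df|_F|\,d\mu$. We extend $\Pi$ from a large ball to the
four-sphere and take $F=E^{cu}$.
\end{proof}

Invariant tori lie on the other side of the same butterfly. For $\nu$ slightly
above $1$ and small $m>0$, each loop gives birth to a stable limit cycle
(Ref.~\onlinecite{Book}, Chapter 13). Proposition~\ref{red} and normal
hyperbolicity turn these cycles into a mirror pair of attracting asymmetric
two-tori of the dimer.

\section{Intermittent Chaotic Synchronization}

In the variables of Proposition~\ref{red}, the flux difference is
\begin{equation}\label{diff}
\phi_1-\phi_2=\pi^{-1}c_-\varepsilon^2\,[\,y(t)\,w_-(s)+o(1)\,].
\end{equation}
Since $u_0\approx R\cos s$ and $w_-\approx\sin s$, the sign of $y$ tells which SQUID
leads in phase. We call a passage near $O$ a \emph{laminar phase}. We call an
excursion along $\Gamma$ or its mirror image a positive or negative \emph{burst}.

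\begin{theorem}
Given $\epsilon>0$, the open sets in Theorem~\ref{main} can be chosen so that the
following also holds, with $\sigma$ now depending on $\epsilon$. The attractor contains
an in-phase periodic solution of saddle type. Every solution in the basin, except
the null set that converges to this saddle, has infinitely many bursts. After a
transient, at most five consecutive bursts have the same sign, and
$|\phi_1-\phi_2|$ exceeds $\epsilon$ times the burst amplitude for less than a fraction
$\epsilon$ of the time.
\end{theorem}

\begin{proof}
The saddle is $u_0$, which corresponds to $O$. By hyperbolicity, a solution that
stays near $O$ forever lies on its stable manifold, which has codimension one.
Every other solution in the basin has infinitely many bursts.

For the flow \eqref{nf}, each turn spends a time bounded independently of $\nu$
outside any given neighborhood of $O$. Each turn lasts at least $\ln(d/\delta)-1$,
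which tends to infinity as $\nu\uparrow1$. These bounds persist under the small
perturbation of Proposition~\ref{red}. With \eqref{diff}, they give the claim about
the fraction of time.

Put $q=\eta/\delta$. For $0<q\le1$, Eq.~\eqref{ret} reads
$\bar q=-0.8+[1.5+o(1)]q^\nu$, so $\bar q<q-0.2$ with a uniform margin. Fix a large
time $T_1$. For laminar phases shorter than $T_1$, this inequality persists for the
dimer. A longer laminar phase starts with $|q|<0.1$ and ends very close to a
separatrix. If its burst is positive, it returns with $q\approx-0.8$, and the next
burst is negative. Returns always have $|q|<0.9$, so five consecutive positive
bursts leave $q<-0.1$, and the sixth is negative. The other sign is symmetric.
\end{proof}

\section{Conclusions}

We have proved that the sinusoidally driven SQUID dimer has a pseudohyperbolic
attractor on open sets of parameters, for every SQUID parameter and in both
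geometries. The numerical evidence for chaos in Ref.~\onlinecite{SLH} is thereby
complemented by a proof of a stronger kind of chaos. Every orbit in the basin is
unstable, almost every orbit has statistics of positive entropy, and both
properties survive small imperfections of the device. On the same attractors,
intermittent chaotic synchronization is established rigorously.

The result is asymptotic. The thresholds on $n$ and $\gamma$ are not explicit, and the
parameter regions and burst amplitudes that we obtain are small. The theorem says
nothing about the simulated point $\phi_{ac}=0.02$, $\gamma=0.024$ or the doubling
cascade seen there, and we have not shown that $\mathcal A$ is transitive. It remains
open how far the robustly chaotic regions extend at larger damping. The degenerate
resonances of Section III give starting points for a continuation study of this
question.

\end{document}
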